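\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathcal{S}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{center}
{\Large\bf Symplectic representations and the maximum size\\[1mm] of minimal $k$-factor-critical graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}:
A graph is $k$-factor-critical if it has a perfect matching whichever $k$ of its vertices are deleted. We prove that a graph of order $n$ has this property if and only if its vertices can be represented by vectors in general position in a symplectic space of dimension $n-k$, with nonadjacent vertices receiving orthogonal vectors. This is a counterpart for matchings of the Lov\'asz--Saks--Schrijver characterization of $k$-connected graphs. We use it to obtain a counterpart of Mader's theorem on the size of minimal $k$-connected graphs. Every minimal $k$-factor-critical graph of order $n$ has at most $(k+\frac12)(n-k)+\binom k2$ edges, and the corresponding bound holds for each subgraph with at least $k$ vertices. For $k\geq2$ and $n\geq25k^4$ the maximum size is exactly $(k+\frac12)(n-k)$, and the extremal graph is unique.

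\section{Introduction}

Throughout, graphs are finite and have neither loops nor parallel edges. The \emph{order} and the \emph{size} of a graph are its numbers of vertices and edges. For $1\leq k<n$, a graph $G$ of order $n$ is \emph{$k$-factor-critical} if $G-S$ has a perfect matching for every set $S$ of $k$ vertices; this forces $n-k$ to be even. The cases $k=1$ and $k=2$ are the factor-critical graphs of T. Gallai \cite{Ga} and the bicritical graphs of L. Lov\'asz \cite{Lo}. The general notion is due to O. Favaron \cite{F} and Q. Yu \cite{Y}, who related it to connectivity.

\begin{thm}[\cite{F,Y}]\label{conn}
Every $k$-factor-critical graph is $k$-connected and has minimum degree at least $k+1$.
\end{thm}

An edge $e$ of a $k$-factor-critical graph $G$ is \emph{critical} if $G-e$ is not $k$-factor-critical, and $G$ is \emph{minimal} if all its edges are critical. O. Favaron and M. Shi \cite{FS} asked whether a minimal $k$-factor-critical graph always has a vertex of degree $k+1$. J. Guo, Q. Li, F. Lu and H. Zhang \cite{GLLZ} proved this for claw-free graphs, and pointed out the parallel with W. Mader's results on minimal $k$-connected graphs. The question has recently been settled by H. Lu, X. Luo and X. Ma \cite{LLM} and by X. Zhao \cite{Z}. The second statement below, from \cite{LLM}, corresponds to Mader's theorem on cycles of critical edges \cite{M2}.

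\begin{thm}[\cite{LLM,Z}]\label{degree}
A minimal $k$-factor-critical graph has minimum degree $k+1$. If it is $(k+1)$-connected, then its vertices of larger degree induce a forest.
\end{thm}

In related work, X. Feng \cite{Fe} proved the Norine--Thomas conjecture on cubic vertices of minimal bricks, and H. Lu, Y. Nan and F. Yuan \cite{LNY} showed that $k$-factor-criticality can be tested in polynomial time when $k$ is part of the input.

These results suggest that $k$-factor-critical graphs have a theory parallel to that of $k$-connected graphs. We consider two central theorems of the latter. The first, by L. Lov\'asz, M. Saks and A. Schrijver, characterizes connectivity by linear algebra. A family of vectors in a $d$-dimensional space is in \emph{general position} if every subfamily with at most $d$ members is linearly independent.

\begin{thm}[\cite{LSS}]\label{lss}
Let $1\leq k<n$. A graph of order $n$ is $k$-connected if and only if its vertices can be assigned vectors in general position in $\mathbb R^{n-k}$ so that nonadjacent vertices receive orthogonal vectors.
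\end{thm}

The second determines the largest minimal graphs.

\begin{thm}[\cite{M1}]\label{mader}
For $k\geq2$ and $n\geq3k-1$, a minimal $k$-connected graph of order $n$ has at most $k(n-k)$ edges, with equality only for $K_{k,n-k}$.
\end{thm}

In this paper we prove counterparts of both theorems. Our first result says that if the Euclidean inner product in Theorem \ref{lss} is replaced by a symplectic (that is, nondegenerate alternating) form, then the graphs obtained are exactly the $k$-factor-critical ones.

Call a skew-symmetric matrix $A$, with rows and columns indexed by $V(G)$, a \emph{$k$-certificate} of $G$ if $A_{uv}=0$ whenever $uv\notin E(G)$, the rank of $A$ is $n-k$, and all principal submatrices of $A$ of order $n-k$ are nonsingular.

\begin{thm}\label{main1}
Let $G$ be a graph of order $n$, let $1\leq k<n$ with $n-k$ even, and let $\F$ be an infinite field. Equip $\F^{n-k}$ with a symplectic form $\langle\cdot,\cdot\rangle$. The following are equivalent.

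{\rm(i)} $G$ is $k$-factor-critical.

{\rm(ii)} There are vectors $x_v\in\F^{n-k}$, $v\in V(G)$, in general position such that $\langle x_u,x_v\rangle=0$ whenever $u$ and $v$ are nonadjacent.

{\rm(iii)} $G$ has a $k$-certificate over $\F$.

\noindent In {\rm(ii)} and {\rm(iii)} one may also require that $\langle x_u,x_v\rangle\neq0$ and $A_{uv}\neq0$ for every edge $uv$.
\end{thm}

The link between perfect matchings and skew-symmetric matrices goes back to W. T. Tutte \cite{T}. The point of (iii) is the condition on the rank: the generic Tutte matrix of a $k$-factor-critical graph has rank $n$ or $n-1$, whereas a certificate has rank only $n-k$. Among the matrices that vanish on its kernel, the $\binom nk$ matching conditions reduce to the nonvanishing of one Pfaffian. This gives the following bound.

\begin{thm}\label{main2}
Let $G$ be a $k$-factor-critical graph of order $n$, and let $Z\subseteq V(G)$ with $|Z|\geq k$. Then at most
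$$\Big(k+\frac12\Big)(|Z|-k)+\binom k2$$
critical edges of $G$ have both ends in $Z$. In particular, if $G$ is minimal, then $|E(G)|\leq(k+\frac12)(n-k)+\binom k2$.
\end{thm}

The bound is attained by $K_{k+2}$, and for $k=1$ by any union of triangles sharing one vertex. For large $n$ the term $\binom k2$ can be removed. Let $G_{k,m}$ be the graph obtained from $m$ disjoint edges by adding $k$ pairwise nonadjacent vertices, each joined to all $2m$ ends of these edges.

\begin{thm}\label{main3}
Let $k\geq2$ and $n\geq25k^4$ with $n-k$ even. The maximum size of a minimal $k$-factor-critical graph of order $n$ is $(k+\frac12)(n-k)$, and $G_{k,(n-k)/2}$ is the only graph attaining it.
\end{thm}

The size bounds for $k=1$ and $k=2$ are classical (see \cite{LP}). For $(k+1)$-connected minimal graphs, a bound with leading term $(k+\frac12)n$ can be deduced from Theorem \ref{degree} by the counting in \cite[Section 5]{LLM}. When there is a $k$-vertex cut, as there is in the extremal graph, the results of \cite{LLM,Z} describe only a smallest component left by such a cut. We know of no earlier bound linear in $n$ for all minimal $k$-factor-critical graphs with $k\geq3$. We do not determine the exact maximum for $n<25k^4$; for $n\geq3k$ our bounds on it differ by at most $\binom k2$.

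Several ideas in the proofs come from elsewhere. The proof of Theorem \ref{main1} adapts the vertex-by-vertex construction and the exchange argument of \cite{LSS}, which S. J. Gortler and L. Theran \cite{GT} recast algebraically. The ideals generated by the equations in (ii) were studied by A. Conca and V. Welker \cite{CW}. Obtaining sparsity from matrices with a prescribed kernel follows the work of D. Garamv\"olgyi and T. Jord\'an \cite{GJ} on global rigidity. In the skew-symmetric case such matrices appear in G. Kalai's theory of hyperconnectivity \cite{K}.

Section 2 collects the algebraic facts that we need. Sections 3, 4 and 5 contain the proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}.

\section{Some preliminaries}

From now on $G=(V,E)$ has order $n$, and
$$m=\frac{n-k}{2},\qquad c=\binom k2 .$$
Skew-symmetric matrices have zero diagonal in every characteristic. We write $B[X,Y]$ for the submatrix of $B$ with rows $X$ and columns $Y$, and $B[X]=B[X,X]$. If $B$ is skew-symmetric and $|X|$ is even, then $\det B[X]=(\Pf B[X])^2$. Here the Pfaffian $\Pf B[X]$ is a signed sum, over the partitions of $X$ into pairs, of the products of the corresponding entries.

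A \emph{kernel matrix} of a $k$-certificate $A$ is an $n\times k$ matrix $P$ whose columns form a basis of $\ker A$. Its rows are denoted by $p_v$, $v\in V$.

\begin{lem}\label{kernel}
Let $P$ be a kernel matrix of a $k$-certificate $A$.

{\rm(i)} Any $k$ rows of $P$ are linearly independent.

{\rm(ii)} If $B$ is skew-symmetric and $BP=0$, then $\rank B[V\setminus S,V\setminus T]=\rank B$ for all $k$-subsets $S,T$ of $V$.
\end{lem}

\begin{proof}
A vector of $\ker A$ that vanishes on a $k$-set $S$ restricts to a vector in the kernel of $A[V\setminus S]$, so it is zero. This proves (i). By (i), the equation $BP=0$ expresses the columns of $B$ indexed by $T$ as combinations of the other columns. Likewise $P^{\mathsf T}B=0$ expresses the rows indexed by $S$ as combinations of the other rows. Deleting these rows and columns therefore preserves the rank.
\end{proof}

Subsets of $\F^a$ carry the Zariski topology. A nonempty space is \emph{irreducible} if any two of its nonempty open subsets meet. Every nonempty open subset of such a space is dense and irreducible, and the closure of an irreducible set is irreducible. The next lemma is standard.

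\begin{lem}\label{bundle}
Let $\F$ be infinite, let $Y\subseteq\F^a$ be irreducible, and let $L(y)$ be a matrix of polynomials whose rows are linearly independent for each $y\in Y$. Then $Y'=\{(y,x):y\in Y,\ L(y)x=0\}$ is irreducible, and the projection $Y'\to Y$ is open.
\end{lem}

\begin{proof}
Cover $Y$ by nonempty open sets $U$, on each of which a fixed maximal minor of $L$ is nonzero. By Cramer's rule, the part of $Y'$ over $U$ is homeomorphic to $U\times\F^r$ for some $r$, compatibly with the projection. Regard a polynomial function on $U\times\F^r$ as a polynomial in the last $r$ coordinates. Since $\F$ is infinite, it vanishes on $\{y\}\times\F^r$ exactly when all its coefficients vanish at $y$. Hence the projection is open. Also, the polynomial functions on $U\times\F^r$ form a polynomial ring over those on $U$, which is a domain, so $U\times\F^r$ is irreducible. Thus $Y'$ is covered by pairwise intersecting irreducible open sets, and is irreducible.
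\end{proof}

In Section 5 we use two basic facts about complex varieties (see \cite[Chapter 1]{Sh}). In an irreducible variety of dimension $d$, every component of the zero set of $r$ regular functions has dimension at least $d-r$. If all fibres of a morphism have dimension at most $r$, then the dimension of the domain exceeds that of the image by at most $r$.

\section{Proof of Theorem \ref{main1}}

For $Z\subseteq V$, let $O_Z$ be the set of families $(x_v)_{v\in Z}$ of vectors in $\F^{2m}$ such that $\langle x_u,x_v\rangle=0$ for all nonadjacent $u,v\in Z$. Let $Y_Z$ be the open subset of $O_Z$ consisting of the families in general position.

\begin{lem}\label{glue}
Let $G$ be $k$-factor-critical. For every $Z\subseteq V$, the set $Y_Z$ is nonempty and irreducible, and the restriction map $Y_Z\to Y_{Z-v}$ is open for each $v\in Z$.
\end{lem}

\begin{proof}
We use induction on $|Z|$, the case $Z=\emptyset$ being trivial. For $v\in Z$, let $Y^v$ be the set of members of $O_Z$ whose restriction to $Z-v$ is in general position. It is open in $O_Z$ and contains $Y_Z$.

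A member of $Y^v$ consists of a member of $Y_{Z-v}$ and a vector $x_v$ orthogonal to the vectors of the nonneighbors of $v$ in $Z-v$. By Theorem \ref{conn} there are at most $n-1-(k+1)=2m-2$ such nonneighbors, so their vectors are linearly independent. By induction and Lemma \ref{bundle}, $Y^v$ is irreducible and the map $Y^v\to Y_{Z-v}$ is open. As $Y_Z$ is open in $Y^v$, it remains only to show that $Y_Z\neq\emptyset$.

\smallskip
\noindent\textbf{Case 1.} $|Z|\leq2m$.

Extend $Z$ to a set $Z'$ of $2m$ vertices. Since $G$ is $k$-factor-critical, $G[Z']$ has a perfect matching. Assign the $m$ hyperbolic pairs of a symplectic basis to its $m$ edges. The vectors are independent, and two of them are orthogonal unless their vertices are matched. Their restriction to $Z$ belongs to $Y_Z$.

\smallskip
\noindent\textbf{Case 2.} $|Z|>2m$.

Every set of at most $2m$ vertices of $Z$ now misses a vertex of $Z$, so $Y_Z=\bigcap_{v\in Z}Y^v$. Moreover $|V\setminus Z|<k$, so $G[Z]$ is connected by Theorem \ref{conn}.

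Let $uv$ be an edge of $G[Z]$. By induction, the images of $Y_{Z-u}$ and $Y_{Z-v}$ are nonempty open subsets of the irreducible set $Y_{Z-u-v}$. Choose a family in both images. Extend it by a vector $x_v$ to a member of $Y_{Z-u}$, and by a vector $x_u$ to a member of $Y_{Z-v}$. Since $u$ and $v$ are adjacent, there is no condition on $\langle x_u,x_v\rangle$. Hence the two extensions together form a member of $Y^u\cap Y^v$.

The nonempty open set $Y^u\cap Y^v$ is dense in both $Y^u$ and $Y^v$, so these two sets have the same closure in $O_Z$. As $G[Z]$ is connected, all the sets $Y^v$ have the same closure. This closure is irreducible, and each $Y^v$ is a nonempty open subset of it. Their intersection $Y_Z$ is therefore nonempty.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main1}.}
Lemma \ref{glue} with $Z=V$ shows that (i) implies (ii). For an edge $uv$, the image of $Y_V$ in $Y_{\{u,v\}}$ is nonempty and open, so it meets the nonempty open set on which $\langle x_u,x_v\rangle\neq0$. Since $Y_V$ is irreducible, some member of $Y_V$ satisfies this inequality for all edges at once.

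Given (ii), put $A_{uv}=\langle x_u,x_v\rangle$. Then $\rank A\leq2m$. Each principal submatrix of order $2m$ is the Gram matrix of a basis, and so is nonsingular. Thus (iii) holds.

Given (iii), let $S$ be any set of $k$ vertices. Since $\Pf A[V\setminus S]\neq0$, some term of this Pfaffian is nonzero. The pairs in that term form a perfect matching of $G-S$, so (i) holds.
\hfill$\square$

\section{Proof of Theorem \ref{main2}}

In the rest of the paper the field is $\C$. Let $G$ be $k$-factor-critical, let $A$ be any $k$-certificate of $G$, and let $P$ be a kernel matrix of $A$. If $uv$ is critical, then $A_{uv}\neq0$, for otherwise $A$ would be a $k$-certificate of $G-uv$.

For $D\subseteq E$, let $\St(D)$ be the vector space of skew-symmetric matrices $B$ such that $BP=0$ and $B_{uv}=0$ whenever $uv\notin D$. For a critical edge $e=uv\in D$, put
$$H_e=\{B\in\St(D):A_{uv}+B_{uv}=0\}.$$
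This set is empty if the entry $B_{uv}$ vanishes identically on $\St(D)$, and is an affine hyperplane of $\St(D)$ otherwise.

\begin{lem}\label{key}
Let $Z\subseteq V$ with $z=|Z|\geq k$, and let $D$ be a set of critical edges with both ends in $Z$. Let $s$ be the number of distinct hyperplanes among the sets $H_e$, $e\in D$. Then
$$|D|-k(z-k)-c\ \leq\ \dim\St(D)\ \leq\ s\ \leq\ \frac{z-k}{2}.$$
\end{lem}

\begin{proof}
The skew-symmetric matrices supported on $Z\times Z$ form a space of dimension $\binom z2$. By Lemma \ref{kernel}(i), the rows of $P$ indexed by $Z$ have rank $k$. So the matrices $B$ in this space with $BP=0$ correspond to the alternating forms on a quotient of $\C^Z$ of dimension $z-k$. They form a subspace of codimension $\binom z2-\binom{z-k}2=k(z-k)+c$. Intersecting it with the matrices supported on $D$ gives the first inequality.

Choose one edge for each of the $s$ hyperplanes. Edges with the same hyperplane give proportional coordinate functions on $\St(D)$. Hence a member of $\St(D)$ that vanishes on the chosen edges is zero, which gives the second inequality.

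For the third, fix a $k$-set $S\subseteq Z$ and consider the polynomial
$$f(B)=\Pf\,(A+B)[V\setminus S],\qquad B\in\St(D).$$
We have $f(0)\neq0$. A partition of $V\setminus S$ into pairs has at most $(z-k)/2$ pairs inside $Z\setminus S$, so $\deg f\leq(z-k)/2$.

Suppose that $B\in H_e$ and $f(B)\neq0$. Since $(A+B)P=0$, Lemma \ref{kernel}(ii) shows that $A+B$ has rank $2m$ and that all its principal submatrices of order $2m$ are nonsingular. Then $A+B$ is a $k$-certificate of $G-e$. By Theorem \ref{main1}, this contradicts the criticality of $e$. So $f$ vanishes on each of the $s$ hyperplanes. It thus has $s$ pairwise nonproportional factors of degree one, and $s\leq\deg f$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main2}.}
By Theorem \ref{main1}, $G$ has a $k$-certificate. Apply Lemma \ref{key} to the set $D$ of all critical edges with both ends in $Z$.
\hfill$\square$

\bigskip
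In a minimal $k$-factor-critical graph, every nonempty set $Z$ therefore spans at most $(k+1)(|Z|-1)$ edges; for $|Z|<k$ this is trivial. Nash-Williams' theorem \cite{NW} says that this condition is equivalent to being a union of $k+1$ forests, so we obtain the following corollary.

\begin{cor}
Every $k$-factor-critical graph of order $n$ has a $k$-factor-critical spanning subgraph that has fewer than $(k+\frac12)n$ edges and is a union of $k+1$ forests.
\end{cor}

\section{Proof of Theorem \ref{main3}}

We begin with the construction.

\begin{lem}\label{example}
If $m\geq k$, then $G_{k,m}$ is a minimal $k$-factor-critical graph with $(2k+1)m$ edges.
\end{lem}

\begin{proof}
Delete $k$ vertices, $a$ of which are ends of the $m$ disjoint edges. Then $a$ of the added vertices remain. Let $b$ be the number of the $m$ edges that lose exactly one end. Then $b\leq a$, the difference $a-b$ is even, and $m-(a+b)/2\geq(a-b)/2$ of the edges are intact. Match the $a$ remaining added vertices to the $b$ single ends and to the ends of $(a-b)/2$ intact edges. The other intact edges complete a perfect matching. Every edge of $G_{k,m}$ has an end of degree $k+1$, and so is critical by Theorem \ref{conn}.
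\end{proof}

\noindent{\bf Proof of Theorem \ref{main3}.}
Since $k\geq2$ and $n\geq25k^4$, we have $m\geq12k^4+k$. Let $G$ be a minimal $k$-factor-critical graph of order $n$ with
\begin{equation}\label{many}
|E|\geq(2k+1)m.
\end{equation}
By Lemma \ref{example}, it suffices to show that $G\cong G_{k,m}$. We first choose a certificate with a sufficiently general kernel. We then show that most of the hyperplanes in Lemma \ref{key} come from subgraphs of one simple shape, and finally that these subgraphs are all attached to the same $k$ vertices.

Let $\Lambda$ be the $c$-dimensional space of skew-symmetric $k\times k$ matrices. It is spanned by the matrices $x\wedge y=x^{\mathsf T}y-y^{\mathsf T}x$, where $x,y\in\C^k$ are row vectors. Put $M=(k+1)c$. Call an $n\times k$ matrix $P$ \emph{special} if there are a nonzero linear map $\Phi:\Lambda\to\C^k$ and $M$ pairwise disjoint ordered pairs $(u,v)$ of distinct vertices such that, for each of these pairs, $\Phi(p_u\wedge p_v)$ and $p_u$ are linearly dependent.

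\begin{claim}\label{general}
Some $k$-certificate of $G$ has a kernel matrix that is not special.
\end{claim}

\noindent Proof of Claim \ref{general}.
Consider the pairs $(A,P)$ in which $P$ is an $n\times k$ matrix of rank $k$ and $A$ is a skew-symmetric $n\times n$ matrix with $AP=0$. They form a vector bundle of rank $\binom{2m}2$ over an open subset of $\C^{nk}$, which is irreducible of dimension $nk+\binom{2m}2$. Let $X$ be the set of those pairs in which $A$ is a $k$-certificate of $G$. It is open in the zero set of $\binom n2-|E|$ entries of $A$, and is nonempty by Theorem \ref{main1}. By (\ref{many}),
$$\dim X\geq nk+|E|-2km-c\geq nk+m-c.$$
By Lemma \ref{key} with $Z=V$ and $D=E$, every fibre of the map $(A,P)\mapsto P$ on $X$ has dimension at most $m$. So its image has dimension at least $nk-c$.

Now fix $\Phi\neq0$. The vectors $\Phi(x\wedge y)$ and $x$ are not dependent for all $x,y$. Otherwise, for independent $x$ and $y$, the vector $\Phi(x\wedge y)=-\Phi(y\wedge x)$ would be a multiple of both, hence zero, and so $\Phi=0$. Thus $M$ disjoint pairs impose nontrivial algebraic conditions on disjoint sets of rows of $P$, and together define a set of dimension at most $nk-M$. Up to a scalar, $\Phi$ ranges over a projective space of dimension $kc-1$, and there are finitely many choices of the pairs. The special matrices therefore form a set of dimension at most $nk-M+kc-1=nk-c-1$, which cannot contain the image of $X$.
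\hfill$\square$

\medskip
Fix $A$ and $P$ as in Claim \ref{general}. All edges are critical, so $A$ is nonzero on every edge. Since $A\in\St(E)$, each $H_e$ is a hyperplane of $\St(E)$. Partition $E$ into \emph{classes} $E_1,\dots,E_s$, two edges being in the same class when they have the same hyperplane, and put $t=\dim\St(E)$. Lemma \ref{key} and (\ref{many}) give
\begin{equation}\label{chain}
m-c\ \leq\ |E|-2km-c\ \leq\ t\ \leq\ s\ \leq\ m.
\end{equation}

Let $A_i$ be the skew-symmetric matrix that agrees with $A$ on $E_i$ and is zero elsewhere. The matrices $A_1,\dots,A_s$ are linearly independent. For $B\in\St(E)$, the ratio $B_{uv}/A_{uv}$ is constant on each class, so $B$ is a linear combination of the $A_i$. Hence $\St(E)$ is the kernel of the map $B\mapsto BP$ on the span of the $A_i$. Writing $\mathcal L$ for the span of $A_1P,\dots,A_sP$, we obtain
\begin{equation}\label{load}
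\dim\mathcal L=s-t\leq c.
\end{equation}

Call a vertex $v$ incident with $E_i$ an \emph{inner vertex} of $E_i$ if row $v$ of $A_iP$ is zero, and a \emph{boundary vertex} of $E_i$ otherwise. This row equals $\sum_{w:\,vw\in E_i}A_{vw}p_w$. By Lemma \ref{kernel}(i), an inner vertex of $E_i$ is incident with at least $k+1$ edges of $E_i$.

Call a class \emph{small} if it has at most $2k+1$ edges. If a small class has two inner vertices $u$ and $v$, then it consists of the edge $uv$, exactly $k$ further edges at $u$, and exactly $k$ further edges at $v$. We call such a class a \emph{double star} with \emph{centers} $u$ and $v$; the centers may have common neighbors in it. Each of its other vertices is incident with at most $2\leq k$ of its edges, and so is a boundary vertex.

\begin{claim}\label{stars}
There is a family $\mathcal D$ of at least $m-6k^4$ double stars whose pairs of centers are pairwise disjoint.
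\end{claim}

\noindent Proof of Claim \ref{stars}.
By (\ref{load}), we can choose at most $c$ small classes whose matrices $A_iP$ span the corresponding matrices of all small classes. Let $U$ be the set of vertices incident with the chosen classes. Then $|U|\leq(4k+2)c$, and $U$ contains every boundary vertex of every small class. Put $K=(4k+4)c$.

Let $J$ be a family of small classes, let $D$ be its union, and let $I_J$ be the set of vertices that are inner in some member of $J$. By (\ref{load}), $\dim\St(D)\geq|J|-c$. Apply Lemma \ref{key} to $D$, taking for $Z$ the union of $U$, $I_J$ and an arbitrary $k$-set. This gives $2(|J|-c)\leq|U|+|I_J|$, and hence
\begin{equation}\label{inner}
|I_J|\geq2|J|-K.
\end{equation}

Let $a$ be the number of small classes that are not double stars. Each has at most one inner vertex, so (\ref{inner}) gives $a\leq K$. Let $b$ be the number of classes that are not small. By (\ref{chain}),
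$$(2k+1)s-2ka+b\ \leq\ |E|\ \leq\ 2km+c+s.$$
Thus $b\leq2k(m-s)+2ka+c\leq(2k+1)c+2kK$, and the number of double stars is
$$s-a-b\ \geq\ m-(2k+2)c-(2k+1)K\ \geq\ m-(2k+2)K.$$

List the double stars in any order, and discard each one that shares a center with an earlier member of the list. A discarded double star contributes at most one new center. So (\ref{inner}), applied to the family of all double stars, shows that at most $K$ are discarded. At least $m-(2k+3)K$ remain, and $(2k+3)K=2k(2k+3)(k^2-1)\leq6k^4$.
\hfill$\square$

\medskip
Since $m\geq12k^4+k$, Claim \ref{stars} yields
\begin{equation}\label{D}
|\mathcal D|\geq\frac{m+k}2>6k^4\geq(k+1)M.
\end{equation}

\begin{claim}\label{iso}
The linear map $\mu:\mathcal L\to\Lambda$ given by $\mu(Q)=P^{\mathsf T}Q$ is an isomorphism. Moreover, $s=m$ and $|E|=(2k+1)m$.
\end{claim}

\noindent Proof of Claim \ref{iso}.
For every class $E_i$ we have
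$$\mu(A_iP)=P^{\mathsf T}A_iP=\sum_{xy\in E_i}A_{xy}\,p_x\wedge p_y,$$
where each term is independent of the order of $x$ and $y$. Suppose that $E_i$ is a double star with centers $u$ and $v$. The terms of the edges at $u$ sum to $p_u\wedge\sum_{w:\,uw\in E_i}A_{uw}p_w=0$, and the same holds at $v$. These two sums count the edge $uv$ twice and every other edge of $E_i$ once. Therefore
\begin{equation}\label{moment}
\mu(A_iP)=-A_{uv}\,p_u\wedge p_v.
\end{equation}

If $\mu$ were not surjective, some nonzero linear map $\Phi:\Lambda\to\C^k$ would vanish on its image. By (\ref{moment}) and (\ref{D}), $P$ would then be special. So $\mu$ is surjective. By (\ref{load}), it is an isomorphism and $s-t=c$. Now (\ref{chain}) forces $s=m$, $t=m-c$ and $|E|=(2k+1)m$.
\hfill$\square$

\medskip
This proves the bound. To identify the graph, let $W$ be the set of all vertices that are boundary vertices of some class.

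\begin{claim}\label{hubs}
$|W|=k$. In every double star, both centers lie outside $W$ and are joined to all vertices of $W$ by edges of that double star.
\end{claim}

\noindent Proof of Claim \ref{hubs}.
For $w\in W$ and $\xi\in\Lambda$, let $\Phi_w(\xi)$ be row $w$ of $\mu^{-1}(\xi)$. The linear map $\Phi_w$ is nonzero by the definition of $W$. If $E_i$ is a double star with centers $u$ and $v$, then by (\ref{moment}) the vector $\Phi_w(p_u\wedge p_v)$ is a multiple of row $w$ of $A_iP$. This row is zero if $w\in\{u,v\}$, and equals $(A_i)_{wu}p_u+(A_i)_{wv}p_v$ otherwise.

So unless both $wu$ and $wv$ belong to $E_i$, the centers can be ordered so that $\Phi_w(p_u\wedge p_v)$ is a multiple of $p_u$. As $P$ is not special, fewer than $M$ members of $\mathcal D$ fail to contain edges from $w$ to both of their centers.

If $W$ contained $k+1$ vertices, then by (\ref{D}) some member of $\mathcal D$ would join all of them to both its centers. This is impossible, as a double star has only $2k+1$ edges. Hence $|W|\leq k$. On the other hand, in any double star each center is joined to $k$ boundary vertices. These must be all of $W$, and the claim follows.
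\hfill$\square$

\begin{claim}\label{indep}
$W$ is an independent set.
\end{claim}

\noindent Proof of Claim \ref{indep}.
Suppose that $w,w'\in W$ are adjacent. Since $ww'$ is critical, there is a $k$-set $S$ such that every perfect matching of $G-S$ contains $ww'$. Let $N$ be one of these matchings. By (\ref{D}), at least $m$ centers of members of $\mathcal D$ lie outside $S$, and by Claim \ref{hubs} none of them is in $W$. They are covered by the $m-1$ edges of $N\setminus\{ww'\}$, so one of these edges, say $xy$, joins two centers. By Claim \ref{hubs}, $wx$ and $w'y$ are edges of $G$. Replacing $ww'$ and $xy$ by them gives a perfect matching of $G-S$ without $ww'$, a contradiction.
\hfill$\square$

\medskip
By Claim \ref{indep}, every class $E_i$ is incident with a vertex $u\notin W$. This vertex is inner, so it has at least $k+1$ neighbors in $E_i$. One of them lies outside $W$ and is inner as well. Thus every class has two inner vertices, and hence at least $2k+1$ edges.

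By Claim \ref{iso} there are $m$ classes and $(2k+1)m$ edges, so every class is a double star. Each of the $2m$ vertices outside $W$ is an inner vertex of some class, and hence a center. The $m$ pairs of centers therefore partition $V\setminus W$. Together with Claim \ref{hubs}, this gives $G\cong G_{k,m}$.
\hfill$\square$

\begin{thebibliography}{99}
\small\setlength{\itemsep}{0mm}

\bibitem{CW} A. Conca and V. Welker, Lov\'asz--Saks--Schrijver ideals and coordinate sections of determinantal varieties, Algebra Number Theory 13 (2019) 455--484.

\bibitem{F} O. Favaron, On $k$-factor-critical graphs, Discuss. Math. Graph Theory 16 (1996) 41--51.

\bibitem{FS} O. Favaron and M. Shi, Minimally $k$-factor-critical graphs, Australas. J. Combin. 17 (1998) 89--97.

\bibitem{Fe} X. Feng, A proof of the Norine--Thomas conjecture on minimal bricks, arXiv:2612.36961.

\bibitem{Ga} T. Gallai, Neuer Beweis eines Tutte'schen Satzes, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 8 (1963) 135--139.

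\bibitem{GJ} D. Garamv\"olgyi and T. Jord\'an, Minimally globally rigid graphs, arXiv:2202.11617.

\bibitem{GT} S. J. Gortler and L. Theran, Proving the existence of a GOR without probability, arXiv:2310.11565.

\bibitem{GLLZ} J. Guo, Q. Li, F. Lu and H. Zhang, The minimum degree of minimal $k$-factor-critical claw-free graphs, arXiv:2311.15821.

\bibitem{K} G. Kalai, Hyperconnectivity of graphs, Graphs Combin. 1 (1985) 65--79.

\bibitem{Lo} L. Lov\'asz, On the structure of factorizable graphs, Acta Math. Acad. Sci. Hungar. 23 (1972) 179--195.

\bibitem{LP} L. Lov\'asz and M. D. Plummer, Matching Theory, North-Holland, Amsterdam, 1986.

\bibitem{LSS} L. Lov\'asz, M. Saks and A. Schrijver, Orthogonal representations and connectivity of graphs, Linear Algebra Appl. 114/115 (1989) 439--454; correction, 313 (2000) 101--105.

\bibitem{LLM} H. Lu, X. Luo and X. Ma, Minimum degree and critical edges in $k$-factor-critical graphs, arXiv:2612.41660.

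\bibitem{LNY} H. Lu, Y. Nan and F. Yuan, Recognizing $k$-factor-critical graphs in polynomial time, arXiv:2612.38865.

\bibitem{M1} W. Mader, Minimale $n$-fach zusammenh\"angende Graphen mit maximaler Kantenzahl, J. Reine Angew. Math. 249 (1971) 201--207.

\bibitem{M2} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, Arch. Math. 23 (1972) 219--224.

\bibitem{NW} C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, J. London Math. Soc. 39 (1964) 12.

\bibitem{Sh} I. R. Shafarevich, Basic Algebraic Geometry 1, third edition, Springer, Heidelberg, 2013.

\bibitem{T} W. T. Tutte, The factorization of linear graphs, J. London Math. Soc. 22 (1947) 107--111.

\bibitem{Y} Q. Yu, Characterizations of various matching extensions in graphs, Australas. J. Combin. 7 (1993) 55--64.

\bibitem{Z} X. Zhao, The minimum degree of minimal $k$-factor-critical graphs, arXiv:2612.42132.

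\end{thebibliography}
\end{document}
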